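# Vertex reinforced jump processes and percolation on unimodular trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the vertex reinforced jump process with arbitrary edge weights. On every unimodular random weighted tree, we prove that it is transient exactly when an explicit independent percolation has an infinite cluster. No independence, boundedness or moment assumption is needed, and the critical case is included. This extends the criterion of Basdevant and Singh for Galton–Watson trees. On an arbitrary tree, absence of percolation always implies recurrence, and the converse holds in a slightly weakened form. Finally, the process on a graph with loops escapes less easily than on its tree of self-avoiding paths. This gives the optimal recurrence condition in terms of the maximal degree.

## 1. Introduction

Let $G$ be a connected, locally finite graph with root $o$, whose edges carry weights $W_{uv}>0$. The vertex reinforced jump process (VRJP) $X$ starts at $o$. When it is at $v$ at time $t$, it jumps to a neighbor $u$ at rate $W_{uv}L(t,u)$, where
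$$L(t,u)=1+\int_0^t \mathbf 1_{\{X(s)=u\}}\,ds .$$
We call it *recurrent* if it a.s. visits every vertex infinitely often, and *transient* if it a.s. visits every vertex finitely often. Visits are counted up to the explosion time, if there is one. After a time change, the model with initial local times $(c_v)$ is the case $W_{uv}=c_uc_v$. In particular, the $\mathrm{VRJP}(c)$ of Davis and Volkov [DV1] is the case $W\equiv c^2$.

Following work of Davis and Volkov [DV2] and Collevecchio [C], Basdevant and Singh [BS] located the phase transition on a Galton–Watson tree with mean $1<b<\infty$. On non-extinction, the $\mathrm{VRJP}(c)$ is recurrent if $b\mu(c)\le1$ and transient otherwise. Here $\mu(c)=p(c^2)$, where
$$p(w)=\sqrt{\frac{w}{2\pi}}\int_{\mathbb R}e^{-w(\cosh x-1)}\,dx\in(0,1).$$

Sabot and Tarrès [ST] then represented the VRJP as a walk in a random environment. Chen and Zeng [CZ] used this to reprove the criterion, and Rapenne [R] used it to study the critical walk. With the method of Lyons and Pemantle [LP1], the representation also settles the $\mathrm{VRJP}(c)$ on any tree $T$ such that $\mu(c)\,\mathrm{br}(T)\ne1$, where $\mathrm{br}$ is the branching number. Recently, Collevecchio, Nguyen and Thatcher [CNT] treated initial local times $c_v\sim\gamma\sqrt{|v|}$, again away from the critical point. To our knowledge, no criterion was available for general weights, nor at the critical point of a general unimodular tree.

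The condition $b\mu(c)>1$ says that percolation with parameter $\mu(c)$ is supercritical, and it is in this form that the result extends. Open each edge $e$ independently with probability $p(W_e)$. We say that the weighted tree *percolates* if there is a.s. an infinite open cluster. Recall [AL] that a random rooted, locally finite, weighted tree is *unimodular* if
$$\mathbf E\sum_v f(\mathbb T,W,o,v)=\mathbf E\sum_v f(\mathbb T,W,v,o) \tag{1}$$
for every measurable $f\ge0$ that is invariant under isomorphisms.

**Theorem 1.1.** *Let $(\mathbb T,o,W)$ be a unimodular random weighted tree. For almost every realization:*

- *If the tree does not percolate, the VRJP is recurrent.*
- *If the tree percolates, the VRJP is transient.*

The weights may depend on each other and on the tree. The theorem covers, for instance, i.i.d. initial local times, weights given by functions of the degrees, universal covers of finite weighted graphs, and all local limits of finite weighted graphs that are trees.

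**Corollary 1.2.** *Let $\mathbb T$ be an infinite unimodular random tree. For almost every realization, the $\mathrm{VRJP}(c)$ is recurrent if $\mu(c)\,\mathrm{br}(\mathbb T)\le1$ and transient otherwise. For i.i.d. weights independent of $\mathbb T$, the same holds with $\mathbf E[p(W_e)]$ in place of $\mu(c)$.*

A Galton–Watson tree becomes unimodular after a modification at the root [AL], and its branching number is $b$ on non-extinction [L]. The theorem of [BS] is thus a special case. The i.i.d. case includes the linearly edge reinforced walk, which corresponds to Gamma weights [ST].

Most of Theorem 1.1 holds on any tree. Write $\overleftarrow v$ for the father of $v$ and $W_v$ for the weight of the edge $\{\overleftarrow v,v\}$. Set
$$\pi(v)=\prod_{o<u\le v}p(W_u).$$
A *ray* is an infinite self-avoiding path from $o$, and a *cutset* is a set of vertices meeting every ray.

**Theorem 1.3.** *Let $T$ be an infinite, locally finite, weighted tree.*

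1. *If $T$ does not percolate, the VRJP is recurrent.*
2. *Suppose that, along every ray,*
$$\log^+(1/W_v)=o\big(\log(1/\pi(v))\big), \tag{2}$$
*and that, for some $\delta>0$,*
$$\inf_{\Pi\ \mathrm{cutset}}\ \sum_{v\in\Pi}\pi(v)^{1+\delta}>0. \tag{3}$$
*Then the VRJP is transient.*

Condition (2) holds whenever the weights are bounded below. By a union bound, (3) holds whenever percolation with parameters $p(W_e)^{1+\delta}$ has an infinite cluster. Section 3.5 shows that neither (2) nor the exponent $\delta$ can be removed. When $c_v\sim\gamma\sqrt{|v|}$ uniformly, we have $\pi(v)=|v|^{-1/(8\gamma^2)+o(1)}$, and we recover Theorem 1.6 of [CNT].

Our last result concerns graphs with loops. Let $\mathcal S(G)$ be the tree of finite self-avoiding paths from $o$. The edge joining a path to a one-step extension receives the weight of the added step.

**Theorem 1.4.** *Let $G$ be an infinite, connected, locally finite, weighted graph. For all $n\ge1$ and $r>0$, the probability that the VRJP reaches distance $n$ before spending time $r$ at the root is no larger on $G$ than on $\mathcal S(G)$. Moreover, if the VRJP is recurrent on $\mathcal S(G)$, or on the universal cover of $G$, then it is recurrent on $G$.*

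**Corollary 1.5.** *The $\mathrm{VRJP}(c)$ is recurrent on every graph of maximal degree $\Delta\ge3$ as soon as $(\Delta-1)\mu(c)\le1$. It is also recurrent whenever $\kappa\mu(c)<1$, where $\kappa=\liminf_n\sigma_n^{1/n}$ and $\sigma_n$ is the number of self-avoiding paths of length $n$ from $o$.*

The first condition is optimal, as the regular tree shows. Recurrence for small $c$ on graphs of bounded degree was known from [DS, ST, ACK, CoZ]. For comparison, the condition on $\mathbb Z^d$ coming from [DS, ST] is $(2d-1)\mu(c)e^{(2d-2)c^2}<1$.

Two questions remain open here. We expect that, on any graph, transience forces percolation on $G$ itself, but we only obtain percolation on $\mathcal S(G)$. We also give no exact criterion for the non-unimodular trees covered by neither part of Theorem 1.3.

Several ideas are borrowed. Lemma 3.1 is a variant, for Laplace transforms, of Poudevigne's monotonicity theorem [P]. It starts from his reduction to two vertices but then uses a different argument. The tree $\mathcal S(G)$ goes back to Godsil [G] and Weitz [W]. Section 3.3 uses the spine method of [LPP], and Section 3.4 adapts the expected degree argument of [AL].

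## 2. Preliminary results

### 2.1. VRJP on the graph $\{0,1\}$

Let $A_w$ denote the inverse Gaussian variable called $m_{\sqrt w}(\infty)$ in [BS]. The density of $\log A_w$ is
$$\sqrt{\frac w{2\pi}}\,e^{-x/2-w(\cosh x-1)}=p(w)\,e^{-x/2}\,\varphi_w(x), \tag{4}$$
where $\varphi_w$ is an even probability density. Hence $\mathbf E[A_w^s]\ge\mathbf E[A_w^{1/2}]=p(w)$ for all real $s$. We also have $\mathbf E[A_w]=1$ and $\mathbf E[A_w^2]=1+1/w$.

The substitution $y=2\sqrt w\sinh(x/2)$ gives
$$p(w)=\mathbf E\big[(1+N^2/4w)^{-1/2}\big], \tag{5}$$
with $N$ a standard Gaussian variable. Thus $p$ increases continuously from $p(0)=0$ to $p(\infty)=1$. The function $\ell=-\log p$ satisfies
$$\ell(w)\sim\frac1{8w}\quad(w\to\infty),\qquad \ell(w)\sim\frac12\log\frac1w\quad(w\to0). \tag{6}$$

**Lemma 2.1.** *There is a random variable $R\in(0,\infty)$ such that $\mathbf E[e^{-wR}]=1-p(w)$ for all $w\ge0$.*

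*Proof.* If $\Theta$ is uniform on $(0,\pi)$, then $(1+k)^{-1/2}=\mathbf E[(1+k\sin^2\Theta)^{-1}]$ for $k\ge0$. By (5), $1-p(w)=\mathbf E[Y/(Y+w)]$ with $Y=N^2\sin^2\Theta/4$. Take for $R$ an independent standard exponential variable divided by $Y$. ∎

### 2.2. VRJP on finite graphs

Let $V$ be finite, and let $W$ be a symmetric nonnegative matrix indexed by $V$, with zero diagonal. For $U\subset V$ and $\eta\in[0,\infty)^U$, consider the matrices $H$ indexed by $U$ whose off-diagonal entries are $-W_{uv}$. Let $\nu_U^{W,\eta}$ be the measure under which the diagonal of $H$ has density
$$\frac{\mathbf 1_{\{H\text{ positive definite}\}}}{(2\pi)^{|U|/2}\sqrt{\det H}}\exp\Big(-\tfrac12\langle \mathbf 1,H\mathbf 1\rangle-\tfrac12\langle\eta,H^{-1}\eta\rangle+\langle\eta,\mathbf 1\rangle\Big). \tag{7}$$

**Proposition 2.2** (Sabot, Tarrès, Zeng [ST, STZ]; Sabot, Zeng [SZ, Lemma 5]). *Each $\nu_U^{W,\eta}$ is a probability measure. Let $H$ have law $\nu_V^{W,0}$.*

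(a) *Suppose that the graph is connected, and set $g(v)=H^{-1}(o,v)/H^{-1}(o,o)$. Change time so that the VRJP started at $o$ has spent time $L(\cdot,v)^2-1$ at each $v$. The resulting process has the law of the mixture, over $H$, of the Markov processes jumping from $u$ to $v$ at rate $\frac12W_{uv}\,g(v)/g(u)$.*

(b) *Let $V=U\sqcup B$. Then $H_{UU}$ has law $\nu_U^{W,\eta}$, with $\eta_u=\sum_{b\in B}W_{ub}$. Given $H_{UU}$, the Schur complement $H_{BB}-W_{BU}H_{UU}^{-1}W_{UB}$ has law $\nu_B^{W^B,0}$, where*
$$W^B_{ab}=W_{ab}+(W_{BU}H_{UU}^{-1}W_{UB})_{ab}\qquad(a\ne b).$$

We say that $W^B$ is obtained by *eliminating* $U$. We shall use the following facts.

- The entries of $H_{UU}^{-1}$ are nonnegative, so elimination only increases weights.
- Schur complements compose, so vertices may be eliminated successively, in any order.
- Eliminating a single vertex $v$ adds $W_{av}W_{vb}/H_{vv}$ to $W_{ab}$. In particular, eliminating a leaf changes no remaining weight.
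- By (7), parts of $U$ with no edge between them give independent blocks of $H_{UU}$.

The *effective weight* between two distinct vertices is $\mathcal W(a,b)=W^{\{a,b\}}_{ab}$. Set
$$\Phi_r(W;a,b)=\mathbf E\big[e^{-r\mathcal W(a,b)}\big].$$

**Lemma 2.3.** *The probability that the VRJP started at $a$ spends time $r$ at $a$ before visiting $b$ equals $\Phi_r(W;a,b)$.*

*Proof.* We may assume that the graph is connected. Take $o=a$ and $U=V\setminus\{a,b\}$. Define $h$ by $h(a)=0$, $h(b)=1$ and $h_U=H_{UU}^{-1}W_{Ub}$.

Both $Hh$ and $Hg$ vanish on $U$, so $h/g$ is harmonic on $U$ for the Markov process of Proposition 2.2(a). From $v$, this process therefore hits $b$ before $a$ with probability $g(b)h(v)/g(v)$. Per unit of time spent at $a$, excursions that reach $b$ occur at rate
$$\tfrac12\,g(b)\sum_vW_{av}h(v)=\tfrac12\,g(b)\,\mathcal W(a,b).$$
The required probability is thus $\mathbf E\exp\big(-\frac12((1+r)^2-1)\,g(b)\,\mathcal W(a,b)\big)$.

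The block of $H^{-1}$ indexed by $\{a,b\}$ is the inverse of the Schur complement. Hence, given $H_{UU}$, the variable $g(b)$ has the same law as on the two-point graph with weight $\mathcal W(a,b)$. On that graph the required probability is $e^{-r\mathcal W(a,b)}$, since the first jump occurs at rate $\mathcal W(a,b)$. ∎

Until it visits $b$, the VRJP behaves as the VRJP on $V\setminus\{b\}$ killed at rate $W_{vb}$ at each $v$. Consequently,
$$\Phi_r(W;a,b)=\mathbf E\exp\Big(-\sum_{v\ne b}W_{vb}Z_v\Big), \tag{8}$$
where $Z_v$ is the time spent at $v$ by the VRJP on $V\setminus\{b\}$, stopped when it has spent time $r$ at $a$.

Let $w\circ y$ denote the effective weight between the ends of a path with two edges of weights $w$ and $y$. Its law is symmetric in $w$ and $y$. For random $y$ we define it conditionally on $y$, and we set $w\circ\infty=w$.

Write $Y\preceq Y'$ if $\mathbf E[e^{-rY}]\ge\mathbf E[e^{-rY'}]$ for all $r>0$. This order is preserved by independent sums. By (8), $\mathbf E[e^{-r(w\circ y)}]=\mathbf E[e^{-yZ}]$ for a variable $Z\ge0$ whose law depends only on $w$ and $r$. Therefore
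$$Y\preceq Y'\quad\Longrightarrow\quad w\circ Y\preceq w\circ Y'. \tag{9}$$

For an infinite graph $G$, let $G_n$ be obtained by merging all vertices at distance at least $n$ from $o$ into one vertex $x$, adding the weights of parallel edges. Let $\mathcal W_n(G)$ be the effective weight between $o$ and $x$ in $G_n$. By Lemma 2.3,
$$\mathbf P\{X\text{ spends time }r\text{ at }o\text{ before reaching distance }n\}=\mathbf E\big[e^{-r\mathcal W_n(G)}\big]. \tag{10}$$

**Lemma 2.4.** *If $\mathcal W_n(G)\to0$ in probability, the VRJP on $G$ is recurrent.*

*Proof.* By (10), $L(\cdot,o)$ is a.s. unbounded. It suffices to show that this property passes a.s. from a vertex to any neighbor $u$.

Set $S(t)=\sum_{v\sim u}W_{uv}L(t,v)$. This quantity is constant during visits to $u$. Away from $u$, the walk jumps to $u$ with intensity $L(t,u)\,dS(t)\ge dS(t)$. Hence there are independent standard exponential variables $(e_k,e_k')$ with the following property on $\{S\to\infty\}$. The $k$th entrance to $u$ occurs when $S$ has a value $S_k\le S(0)+e_1+\dots+e_k$, and the ensuing visit lasts $e_k'/S_k$. By the law of large numbers, these durations have an infinite sum. ∎

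### 2.3. VRJP on trees

Consider a finite tree and a leaf $v\ne o$. Then $g(v)/g(\overleftarrow v)=W_v/H_{vv}$, which has the law of $A_{W_v}$ by (7). Eliminating leaves successively, we recover the known description [ST, CZ]: the ratios $g(v)/g(\overleftarrow v)$ are independent, with the laws of $A_{W_v}$.

On the path with weights $w$ and $y$, the value of $g$ at the far end is thus a product of independent copies of $A_w$ and $A_y$. Given the effective weight, it also has the law of $A_{w\circ y}$. Comparing moments of order $1/2$, we get
$$\mathbf E[p(w\circ y)]=p(w)p(y). \tag{11}$$

Next, take a finite tree in which some leaves are merged into a vertex $x$. Let $\mathcal W_v$ be the effective weight between $v$ and $x$ in the subtree of descendants of $v$, with $\mathcal W_v=\infty$ for a merged leaf. Eliminate the children $v_1,\dots,v_k$ of $v$ last. This gives
$$\mathcal W_v\overset{\text{law}}=\sum_{i=1}^kW_{v_i}\circ\mathcal W_{v_i},\qquad\text{with independent terms.} \tag{12}$$

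On an infinite tree, the VRJP agrees with the VRJP on the first $n$ levels until it reaches level $n$. Hence Proposition 2.2(a) still holds, with the same independent ratios. In particular, the jump chain is the random walk with conductances
$$C_v=W_v\,g(\overleftarrow v)\,g(v).$$
Changing finitely many ratios changes the conductances by bounded factors. By Kolmogorov's zero-one law, the VRJP is either recurrent or transient. By Rayleigh's principle, it is transient if it is transient on some subtree containing $o$. Finally, a recurrent Markov process spends infinite time at $o$. So, by (10), the converse of Lemma 2.4 holds on trees.

## 3. Proofs of the theorems

### 3.1. Reduction to trees

**Lemma 3.1.** *The function $\Phi_r(W;a,b)$ is nonincreasing in each weight $W_{ij}$.*

*Proof.* If the edge contains $a$ or $b$, this follows from (8) and the symmetry of $\Phi_r$ in $a$ and $b$.

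Otherwise, eliminate $V\setminus\{a,b,i,j\}$. The law of the eliminated block does not involve $W_{ij}$, and the resulting increments of the weights do not either. So we may assume that $V=\{a,b,i,j\}$. Set
$$\alpha=(W_{ai},W_{aj}),\qquad\gamma=(W_{bi},W_{bj}),\qquad\eta=\alpha+\gamma.$$
With $U=\{i,j\}$ and $J=H_{UU}^{-1}$, we have $\mathcal W(a,b)=W_{ab}+\langle\alpha,J\gamma\rangle$. Moreover,
$$\langle\eta,J\eta\rangle+2r\langle\alpha,J\gamma\rangle=\operatorname{tr}(MJ),\qquad M=\alpha\alpha^{\mathsf T}+\gamma\gamma^{\mathsf T}+(1+r)(\alpha\gamma^{\mathsf T}+\gamma\alpha^{\mathsf T}).$$
The entries of $M$ are nonnegative, and $\det M=(1-(1+r)^2)\det(\alpha,\gamma)^2\le0$. Hence, setting $\zeta=(\sqrt{M_{ii}},\sqrt{M_{jj}})$, we have $\lambda:=M_{ij}-\zeta_i\zeta_j\ge0$ and
$$\operatorname{tr}(MJ)=\langle\zeta,J\zeta\rangle+2\lambda J_{ij}.$$
Inserting this in (7) gives
$$\Phi_r(W;a,b)=e^{-rW_{ab}+\langle\eta-\zeta,\mathbf 1\rangle}\int e^{-\lambda J_{ij}}\,d\nu_U^{W,\zeta}.$$
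Neither $\lambda$ nor the prefactor depends on $W_{ij}$.

If $\zeta_i\zeta_j=0$, then $M_{ij}=0$, so $\lambda=0$ and we are done. Otherwise, under $\nu_U^{W,\zeta}$, the variable $\zeta_i\zeta_jJ_{ij}$ is the effective weight of a path with successive weights $\zeta_i,W_{ij},\zeta_j$. It therefore has the law of $\zeta_j\circ(\zeta_i\circ W_{ij})$. By (9), applied twice, this law is nondecreasing in $W_{ij}$ for $\preceq$. ∎

The next lemma is the key step. It shows that escape becomes easier when each neighbor of the root receives its own copy of the rest of the graph.

**Lemma 3.2.** *Let $G$ be a finite weighted graph, let $x\ne o$, and let $v_1,\dots,v_k$ be the neighbors of $o$. Then*
$$\mathcal W_G(o,x)\preceq\sum_{i=1}^kW_{ov_i}\circ Y_i,$$
*where the terms are independent and $Y_i$ has the law of $\mathcal W_{G\setminus\{o\}}(v_i,x)$, with $Y_i=\infty$ if $v_i=x$.*

*Proof.* Replace $o$ by $k$ leaves $o_1,\dots,o_k$, joining $o_i$ to $v_i$ with weight $W_{ov_i}$. Call the new weights $W^{(0)}$. Eliminate the vertices of $U=V\setminus\{o,x\}$ one by one, obtaining $W^{(1)},\dots,W^{(m)}$. Splitting $o$ does not change the law of $H_{UU}$, so
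$$\mathcal W_G(o,x)\overset{\text{law}}=\sum_iW^{(m)}_{o_ix}.$$

Fix $r>0$ and set $\phi_i^{(t)}=\Phi_r(W^{(t)};o_i,x)$. Since eliminations compose, each $\phi_i^{(t)}$ is a martingale in $t$. Given the first $t$ steps, all entries of $W^{(t+1)}$ are nondecreasing functions of a single real variable, namely the inverse of the diagonal entry being eliminated. By Lemma 3.1, the $\phi_i^{(t+1)}$ are nonnegative, nonincreasing functions of this variable. Chebyshev's association inequality then shows that $\prod_i\phi_i^{(t)}$ is a submartingale.

Since elimination increases weights, $\phi_i^{(m)}\le\exp(-rW^{(m)}_{o_ix})$. Therefore
$$\mathbf E\big[e^{-r\mathcal W_G(o,x)}\big]\ge\mathbf E\prod_i\phi_i^{(m)}\ge\prod_i\phi_i^{(0)}.$$
To compute $\phi_i^{(0)}$, first eliminate the other leaves $o_j$, which changes no weight. Then eliminate $U\setminus\{v_i\}$. If $v_i\neq x$, what remains is a path with weights $W_{ov_i}$ and $Y_i$. If $v_i=x$, it is a single edge. In both cases $\phi_i^{(0)}=\mathbf E\exp(-r\,W_{ov_i}\circ Y_i)$. ∎

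*Proof of Theorem 1.4.* For a finite graph, consider the tree of self-avoiding paths from $o$ stopped at $x$, and merge its leaves that end at $x$. Its effective weight dominates $\mathcal W_G(o,x)$ for $\preceq$. This follows by induction on the number of vertices from Lemma 3.2, (9) and (12).

Apply this to $G_n$. The resulting tree is $\mathcal S(G)$, with each path stopped when it first reaches distance $n$ in $G$, and with these stopped paths merged. Every such path has length at least $n$. So the VRJP on $\mathcal S(G)$ cannot hit one of them before reaching level $n$. Lemma 2.3 and (10) now give
$$\mathcal W_n(G)\preceq\mathcal W_n(\mathcal S(G)),$$
which is the first assertion.

If the VRJP on $\mathcal S(G)$ is recurrent, then $\mathcal W_n(\mathcal S(G))\to0$ in probability, by Section 2.3. The same then holds for $\mathcal W_n(G)$, and Lemma 2.4 applies. Finally, $\mathcal S(G)$ is a subtree of the universal cover, which is the tree of non-backtracking paths. Recurrence on the cover therefore implies recurrence on $\mathcal S(G)$. ∎

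### 3.2. Proof of recurrence in the absence of percolation

We prove part 1 of Theorem 1.3. Cut $T$ at level $n$, merge the vertices of that level, and set $q(v)=\mathbf E[p(\mathcal W_v)]$. Thus $q=1$ on level $n$.

For a vertex $v$ with $|v|<n$ and children $v_i$, the functions $\psi_i(r)=\mathbf E\exp(-r\,W_{v_i}\circ\mathcal W_{v_i})$ are nonincreasing. Using Lemma 2.1 and (12), then Chebyshev's association inequality, and finally (11), we obtain
$$1-q(v)=\mathbf E\prod_i\psi_i(R)\ge\prod_i\mathbf E[\psi_i(R)]=\prod_i\big(1-p(W_{v_i})\,q(v_i)\big).$$
The probabilities of being joined to level $n$ by an open descending path satisfy the same recursion with equality. By induction,
$$\mathbf E\big[p(\mathcal W_n(T))\big]\le\mathbf P\{o\text{ is joined to level }n\text{ by an open path}\}.$$
If $T$ does not percolate, the right side tends to $0$. Then $\mathcal W_n(T)\to0$ in probability, and Lemma 2.4 gives recurrence. ∎

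*Proof of Corollary 1.5.* Under either hypothesis, percolation with parameter $\mu(c)$ on $\mathcal S(G)$ has no infinite cluster. In the first case, compare with the Galton–Watson process with offspring law $\mathrm{Bin}(\Delta-1,\mu(c))$, which dies out. In the second, use $\liminf\sigma_n\mu(c)^n=0$. We conclude by part 1 of Theorem 1.3 and Theorem 1.4. ∎

### 3.3. Proof of transience

We prove part 2 of Theorem 1.3. The plan is to give $\log g$ a small positive drift along a random ray, and to show that this change of measure is absolutely continuous. The drift must be chosen uniformly over all weights.

**Lemma 3.3.** *Let $0<\varepsilon<1/2$. There is a constant $K$ with the following property. For each $w>0$, there are $s_w\in[0,1]$ and a law $Q_w$, with mean $m_w$ and density $\rho_w$ relative to the law of $\log A_w$, such that*
$$m_w\ge\ell(w)/K,\qquad\operatorname{Var}(Q_w)\le K\ell(w),\qquad\log\rho_w(x)\le(1+\varepsilon)\ell(w)+s_w(x-m_w).$$

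*Proof.* Write $\ell=\ell(w)$. For small $w$, take $s_w=0$ and let $Q_w$ be uniform on $[\varepsilon\ell,\varepsilon\ell+1]$. On this interval, (4) and (6) give
$$\log\rho_w\le\tfrac12\log(2\pi/w)+\tfrac12(\varepsilon\ell+1)+we^{\varepsilon\ell+1}=(1+\varepsilon/2+o(1))\,\ell$$
as $w\to0$. So all three bounds hold for $w$ less than some $w_0$.

For $w\ge w_0$ and $0\le t\le1/2$, consider the law with density proportional to $e^{tx}\varphi_w(x)$. Its variance is positive and continuous in $(w,t)$. By Laplace's method, it is equivalent to $1/w$ as $w\to\infty$, uniformly in $t$. By (6), it therefore lies in $[\ell/K_0,K_0\ell]$ for some constant $K_0\ge1$.

The mean vanishes at $t=0$, and its derivative in $t$ is the variance. Let $Q_w$ be the law with $t=\varepsilon/K_0$, and set $s_w=1/2+t$. Then $\varepsilon\ell/K_0^2\le m_w\le\varepsilon\ell$, and
$$\rho_w(x)=e^{s_wx}/\mathbf E[A_w^{s_w}]\le e^{\ell+s_wx}\le e^{(1+\varepsilon)\ell+s_w(x-m_w)}.\qquad∎$$

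Set $D(v)=-\log\pi(v)$. We first treat the case of a ray that is open with positive probability.

**Lemma 3.4.** *On any weighted tree, if $D$ is bounded along some ray $(\xi_n)$, the VRJP is transient.*

*Proof.* By (6), $\sum_n1/W_{\xi_n}<\infty$. The martingale $\sqrt{g(\xi_n)}/\pi(\xi_n)$ has mean $1$ and second moment $\pi(\xi_n)^{-2}$, which is bounded. So, with positive probability, $g(\xi_n)$ has a positive limit, and the ray has finite resistance. The zero-one law concludes. ∎

From now on, assume that $D\to\infty$ along every ray. By (3) and the max-flow min-cut theorem [LP2, Chapter 3], there are a constant $C$ and a probability measure $\theta$ on rays such that
$$\theta(v):=\theta\{\text{rays through }v\}\le Ce^{-(1+\delta)D(v)}. \tag{13}$$

Apply Lemma 3.3 with $\varepsilon<\min(\delta,1)/2$. Let $\mathbf P$ be the law of the independent variables $x_v=\log(g(v)/g(\overleftarrow v))$. Define a second law $\mathbf Q$ as follows. Pick a ray $(\xi_n)$ according to $\theta$. Given the ray, the $x_v$ are independent, with law $Q_{W_v}$ on the ray and their original law elsewhere. On the first $n$ levels, the density of $\mathbf Q$ relative to $\mathbf P$ is
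$$M_n=\sum_{|v|=n}\theta(v)\rho(v),\qquad\text{where }\rho(v)=\prod_{o<u\le v}\rho_{W_u}(x_u).$$

Work under $\mathbf Q$, conditionally on the ray. Write $\ell_n=\ell(W_{\xi_n})$ and $D_n=D(\xi_n)=\ell_1+\dots+\ell_n$. We have $\sum_n\ell_n/(1+D_n)^2\le1$. By Kolmogorov's convergence criterion and Kronecker's lemma, the partial sums of independent centered variables with variances at most $K\ell_n$ are a.s. $o(D_n)$. Lemma 3.3 therefore gives, a.s. for all large $n$,
$$g(\xi_n)\ge e^{D_n/2K},\qquad\rho(\xi_n)\le e^{(1+2\varepsilon)D_n}. \tag{14}$$

*The ray has finite resistance.* By (6), $1/w\le K'\ell(w)\max(1,1/w)$ for some constant $K'$ and all $w>0$. Together with (2) and (14), this gives
$$1/C_{\xi_n}\le K'\ell_ne^{-D_n/4K}$$
for large $n$. These terms are summable, by comparison with $\int_0^\infty e^{-t/4K}dt$. So the network is transient $\mathbf Q$-a.s.

*The change of measure is absolutely continuous.* Write $\theta_k=\theta(\xi_k)$ and $\beta=(1+2\varepsilon)/(1+\delta)<1$. By (13) and (14), $\rho(\xi_k)\le\Lambda\theta_k^{-\beta}$ for all $k$, where $\Lambda<\infty$ depends only on the ray and the variables along it. Condition on these, and group the vertices of level $n$ according to where they leave the ray. We get
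$$\mathbf E_{\mathbf Q}\big[M_n\mid\xi,(x_{\xi_k})_k\big]=\sum_{k<n}(\theta_k-\theta_{k+1})\rho(\xi_k)+\theta_n\rho(\xi_n)\le\Lambda\Big(\int_0^1t^{-\beta}dt+1\Big).$$
By Fatou's lemma, $\liminf M_n<\infty$, $\mathbf Q$-a.s. Since $1/M_n$ is a nonnegative $\mathbf Q$-supermartingale, $M_n$ has a finite limit $\mathbf Q$-a.s. Hence the law of the environment under $\mathbf Q$ is absolutely continuous with respect to $\mathbf P$ [D, Section 4.3].

The network is thus transient with positive $\mathbf P$-probability, and so almost surely. This completes the proof of Theorem 1.3. ∎

### 3.4. The critical case on unimodular trees

It remains to close the gap between the two parts of Theorem 1.3. Attach i.i.d. uniform marks $U_e$ to the edges. This preserves (1) [AL, Section 6]. For $\delta\ge0$, set
$$\omega_\delta=\{e:\ W_e\ge\delta\ \text{ and }\ U_e<p(W_e)^{1+\delta}\}.$$
Then $\omega_0$ is our percolation, and $\omega_\delta$ increases to $\omega_0$ as $\delta\downarrow0$.

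**Proposition 3.5.** *Almost every realization of a unimodular weighted tree that percolates has one of the following properties: $D$ is bounded along some ray, or, for some $\delta>0$, $\omega_\delta$ a.s. has an infinite cluster.*

*Proof.* Let $\mathcal B$ be the event that the weighted tree percolates and has neither property. This event does not depend on the root. Suppose that $\mathbf P(\mathcal B)>0$. Let $F$ be the union of all bi-infinite self-avoiding paths in $\omega_0$. Every vertex of $F$ has degree at least $2$ in $F$.

Fix a realization in $\mathcal B$. Let $T^*$ be the set of vertices from which an infinite open path descends with positive probability. It is a subtree containing $o$, each of its vertices has a child in it, and it a.s. contains every open ray. If $T^*$ had at most two rays, one of them would be open with positive probability, and $D$ would be bounded along it.

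So $T^*$ has three vertices on a common level. By independence, with positive probability, all three are joined to $o$ and have infinite open descending paths. In that case $F$ has a vertex of degree at least $3$.

Apply (1), on $\mathcal B$, with each vertex of degree at least $3$ in $F$ sending unit mass to every vertex. The expected mass received by $o$ is positive, so $\mathbf P\{\mathcal B,\ \deg_F(o)\ge3\}>0$. Hence
$$\mathbf E[\deg_F(o);\ \mathcal B,\ o\in F]>2\,\mathbf P\{\mathcal B,\ o\in F\}. \tag{15}$$

Now let $\delta>0$, and let $F_\delta$ be the graph on the vertices of $F$ that keeps only the edges of $F$ lying in $\omega_\delta$. On $\mathcal B$, its components are a.s. finite, by Kolmogorov's zero-one law. Let each vertex of $F$ spread a mass equal to its degree in $F_\delta$ uniformly over its component. A finite tree has average degree less than $2$, so (1) gives
$$\mathbf E[\deg_{F_\delta}(o);\ \mathcal B,\ o\in F]\le2\,\mathbf P\{\mathcal B,\ o\in F\}.$$
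Letting $\delta\downarrow0$, monotone convergence contradicts (15). ∎

*Proof of Theorem 1.1.* The VRJP on a finite tree is recurrent, so the first assertion is part 1 of Theorem 1.3. For the second, apply Proposition 3.5. If $D$ is bounded along a ray, Lemma 3.4 gives transience.

Otherwise, there are $\delta>0$ and a vertex $v$ from which an infinite path of $\omega_\delta$ descends with positive probability. Let $T'$ consist of the path from $o$ to $v$, together with the descendants of $v$ joined to $v$ by edges of weight at least $\delta$. The weights of $T'$ are bounded below, so (2) holds. Percolation with parameters $p(W_e)^{1+\delta}$ survives on $T'$, so (3) holds. The VRJP is therefore transient on $T'$, and hence on $\mathbb T$. ∎

*Proof of Corollary 1.2.* By Lyons' theorem [L], the critical parameter of Bernoulli percolation on a tree is $1/\mathrm{br}$. Fix $\bar p\in(0,1)$ and apply Proposition 3.5 with the constant weight $p^{-1}(\bar p)$. Then $D$ is unbounded along every ray. So, a.s., percolation at $\bar p$ implies percolation at some smaller parameter. Thus $\mathbb T$ percolates at $\bar p$ if and only if $\bar p\,\mathrm{br}(\mathbb T)>1$.

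For the $\mathrm{VRJP}(c)$, take $\bar p=\mu(c)$ and apply Theorem 1.1. For i.i.d. weights, the weighted tree is unimodular. After averaging over the weights, $\omega_0$ is Bernoulli percolation with parameter $\bar p=\mathbf E[p(W_e)]$, and Theorem 1.1 applies again. ∎

### 3.5. Two counterexamples

Both examples use the fact that the effective conductance from $o$ to infinity is at most $\sum_{|v|=n}C_v$, for every $n$.

**Unimodularity is needed, even for constant weights.** A similar phenomenon for walks in i.i.d. environments was found by Pemantle [Pe]. Fix $w>0$ and write $p=p(w)$. Let $S_n=y_1+\dots+y_n$, where the $y_i$ are independent with density $\varphi_w$. By (4), for $|v|=n$,
$$\mathbf E[1\wedge C_v]=p^n\,\mathbf E\big[e^{-S_n/2}(1\wedge we^{2S_n-y_n})\big]\le p^n\,\mathbf E\big[(1+we^{-y_n})e^{-|S_n|/2}\big]=:p^n\varepsilon_n.$$
Since $|S_n|\to\infty$ in probability, the Cauchy–Schwarz inequality gives $\varepsilon_n\to0$.

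Choose $0=n_0<n_1<\cdots$ with $\varepsilon_{n_k}\le4^{-k}$ for $k\ge1$. Give each vertex of level $n_{k-1}$ exactly $\lceil2p^{-(n_k-n_{k-1})}\rceil$ children, and every other vertex one child. Level $n_k$ has at most $3^kp^{-n_k}$ vertices, so
$$\mathbf E\Big[1\wedge\sum_{|v|=n_k}C_v\Big]\le(3/4)^k.$$
The VRJP is therefore recurrent.

On the other hand, suppose that each vertex of level $n_k$ is joined to a given deeper level by an open descending path with probability at least $1/2$. The corresponding probability for a vertex of level $n_{k-1}$ is then at least $1-e^{-1}>1/2$. By induction, the tree percolates. In particular, (3) holds with $\delta=0$.

**Condition (2) is needed.** Give each vertex of level $n-1$ exactly $d_n=\lceil w_n^{-3/4}\rceil$ children, joined to it by edges of weight $w_n$. Then
$$\mathbf E\sum_{|v|=n}C_v=d_nw_n\prod_{k<n}d_k(1+1/w_k).$$
Choose the $w_n$ successively, so small that this quantity is at most $1/n$ and that $d_n\,p(w_n)^{5/4}\ge2$. This is possible by (6). The VRJP is then recurrent. However, the uniform measure on rays satisfies $\theta(v)\le\pi(v)^{5/4}$, so (3) holds with $\delta=1/4$.
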